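\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Simultaneous resolution up to small fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $f:Y\rightarrow X$ be a dominant morphism of degree $d\ge 2$ between complete $k$-varieties of the same dimension $n$. By resolution of singularities, $f$ fits into a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
Y_1&\stackrel{f_1}{\rightarrow}&X_1\\
\downarrow&&\downarrow\\
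Y&\stackrel{f}{\rightarrow}&X
\end{array}
\end{equation}
in which $X_1$ and $Y_1$ are nonsingular and projective, and the vertical morphisms are birational. For curves $f_1$ is finite. In higher dimension, the usual construction produces fibers of dimension as large as $n-1$.

A square (\ref{square}) with $f_1$ finite is called a simultaneous resolution. Abhyankar \cite{Ab1} showed that one exists for cyclic covers of surfaces of degree 2 or 3, and need not exist for any larger prime degree. He later conjectured that $f_1$ can be made finite if $X_1$ is only required to be normal \cite{Ab2}. Cutkosky proved this along a valuation \cite{C1} and for Galois extensions, and disproved it in general \cite{C2}. Since fibers of positive dimension cannot be avoided, the problem is to determine their size.

\vskip .2truein
\noindent{\bf Question 1.} Can the dimension of the fibers of $f_1$ in a suitable square (\ref{square}) be bounded in terms of $d$, independently of $n$? If so, how fast must the bound grow?
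\vskip .2truein

We show that there is such a bound, and that for Galois extensions it is almost logarithmic. Our results are expressed through a function $\kappa$, defined in Section \ref{SecSub}, which satisfies
\begin{equation}\label{kappa}
\begin{gathered}
\lfloor\log m\rfloor\le\kappa(m)\le 2\log m\,\log(2\log m),\\
\kappa(m)=O\big(\log m\,(\log\log\log m)^2\big).
\end{gathered}
\end{equation}
Logarithms are to base 2 throughout.

Let $m$ be the largest order of an abelian subgroup of the monodromy group of $f$. In Theorem \ref{Main} we construct a square (\ref{square}) in which the branch divisor on $X_1$ has simple normal crossings, at most $\kappa(m)$ of its components pass through any point, and the fibers of $f_1$ have dimension less than $\kappa(m)$. For a Galois extension $m\le d$, so the fibers have dimension at most $(\log d)^{1+o(1)}$, whatever the dimension of $X$. For an arbitrary extension the same square has fibers of dimension at most $d-2$.

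The theorem has a consequence for group actions, Corollary \ref{Actions}. Every projective variety with an action of a finite group $G$ has an equivariant resolution of singularities on which all components of all fixed loci have codimension at most $\kappa(|G|)$. In particular, isolated fixed points can always be removed once the dimension exceeds $\kappa(|G|)$.

In Section \ref{SecEx} we prove lower bounds. The codimension of the fixed loci must grow like $\log|G|$, even for cyclic groups (Example \ref{ExCyclic}). Among squares whose branch divisor has simple normal crossings, the fiber dimension must grow like $\log d$ for Galois extensions (Example \ref{ExGalois}), and linearly in $d$ for general extensions (Example \ref{ExLinear}). For such squares, the order of growth in Question 1 is therefore exactly $d$ in general, and is $\log d$ in the Galois case, up to a factor $(\log\log\log d)^2$.

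We have not been able to remove this factor, or to prove the lower bounds on fibers without the normal crossings condition. We also do not claim that our vertical morphisms are compositions of blowups of nonsingular centers.

The usual normal forms for finite group actions make the stabilizers abelian \cite{RY}, but give no bound on the codimension of the fixed loci. Destackification \cite{BR} makes the quotient nonsingular, but uses root stacks. The closest statements known to us concern the symbol groups of equivariant birational geometry, which originate in work of Kontsevich, Pestun and Tschinkel \cite{KPT}. Kresch and Tschinkel \cite{KT} proved that the combinatorial Burnside groups of $G$ vanish in large dimension, and Tschinkel, Yang and Zhang \cite{TYZ} conjectured a logarithmic threshold for this vanishing. These are statements about formal sums, in which terms may cancel, and they do not supply a model of the variety.

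We now outline the proof. After resolving the branch divisor, the cover is locally toric. It is described by a cone with two lattices $N'\subset N$, where $N/N'$ is an inertia group. The divisor of a ray is unramified exactly when the primitive vector of the ray lies in $N'$. So we need a subdivision which is nonsingular for $N$, and in which all but a few generators of each cone lie in $N'$.

The obvious method is to blow up a set of branch components whose vectors have sum in $N'$. Among $m$ components there is always such a set, and this leads to the bound $m-1$. To do exponentially better we work from the other side. We first make the cones nonsingular for $N'$. Their generators then all lie in $N'$, and span a sublattice of index at most $m$ in $N$. We next resolve these cones for $N$. A star subdivision exchanges only one generator of each cone, so the number of ramified rays in a final cone is at most the number of subdivisions which produced it.

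To keep this number small we use an idea of Bruns and von Thaden \cite{BT}. By subdividing at a vector which may lie outside the fundamental parallelepiped, one can trade a prime factor $p$ of the index for a power of 2 and a number less than $p/2$. An averaging argument then shows that about $\log m\,\log h$ steps suffice for cones of dimension $h$. Finally, the construction need only be applied to the faces spanned by ramified rays. The smallest attainable number $h$ of such rays therefore satisfies
$$
h\le(1+\log h)\log m,
$$
an inequality in which $n$ no longer appears. Using other small primes along with 2 gives the second line of (\ref{kappa}).

\section{notations}\label{SecNot}

The field $k$ is algebraically closed of characteristic zero. The henselization of a local ring $R$ is $R^h$. If $X$ is nonsingular and $K^*$ is a finite extension of $k(X)$, the branch divisor of $K^*$ on $X$ is the union of the prime divisors which ramify in $K^*$. By purity of the branch locus, the normalization of $X$ in $K^*$ is \'etale over its complement. An extension and its Galois closure have the same branch divisor.

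A complex will mean a finite conical polyhedral complex in the sense of \cite[Chapter II]{KKMS}. An integral structure $N$ on a complex assigns to each cone $\sigma$ a lattice $N_\sigma$ in its linear span, for which $\sigma$ is rational, so that $N_\tau=N_\sigma\cap\operatorname{span}(\tau)$ for each face $\tau$. Subdivisions inherit an integral structure by the same rule. The complex is nonsingular for $N$ if each cone $\sigma$ is generated by a basis of $N_\sigma$.

Suppose that the complex is simplicial, and that $w$ is a lattice vector in the relative interior of a cone $\tau$ with generators $v_1,\ldots,v_s$. The star subdivision at $w$ replaces each maximal cone containing $\tau$ by the $s$ cones obtained by substituting $w$ for one of the $v_i$.

We use the following facts from \cite[Chapter II, Sections 1 and 2]{KKMS}. A toroidal embedding $U\subset X$ without self intersection has a complex with an integral structure. The complement of a simple normal crossings divisor in a nonsingular variety is an example, and its complex is nonsingular. A sequence of star subdivisions determines a projective birational morphism $X'\rightarrow X$, which is locally the product of the corresponding toric morphism with a nonsingular variety. The boundary components of $X'$ correspond to the rays, and a set of them has a common point exactly when their rays belong to one cone. If the subdivision is nonsingular, then $X'$ is nonsingular and its boundary has simple normal crossings.

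We use Abhyankar's Lemma \cite[XIII 5.3]{SGA} in the following form. Let $D$ be a simple normal crossings divisor on a nonsingular variety $X$, and let $Z$ be the normalization of $X$ in a finite extension which is unramified outside $D$. Let $x_1,\ldots,x_n$ be regular parameters at a closed point $x$ such that $D$ has the equation $x_1\cdots x_r=0$, and let $z\in Z$ lie over $x$. Then there is a lattice $M'$ with $\Z^r\subset M'\subset\Q^r$ such that the quotient field of ${\mathcal O}_{Z,z}^h$ is generated over that of ${\mathcal O}_{X,x}^h$ by the monomials in $x_1,\ldots,x_r$ with exponents in $M'$. Thus $Z$ is \'etale locally at $z$ isomorphic to
\begin{equation}\label{local}
\operatorname{Spec}k[M'\cap\R_{\ge0}^r]\times\operatorname{Spec}k[x_{r+1},\ldots,x_n].
\end{equation}
If the extension is Galois, the stabilizer of $z$ is isomorphic to $\operatorname{Hom}(M'/\Z^r,k^{\times})$.

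It follows that $Z$ is a toroidal embedding without self intersection. Each cone of its complex maps bijectively to a cone of the complex of $X$, and carries the sublattice dual to $M'$.

\section{Subdivisions with few ramified rays}\label{SecSub}

Let $\Delta$ be a complex which is nonsingular for an integral structure $N$, and let $N'$ be a second integral structure with $N'_\sigma\subset N_\sigma$ for all $\sigma$. A ray of a subdivision of $\Delta$ will be called ramified if its primitive vector in $N$ does not belong to $N'$. Let $h(\Delta,N')$ be the least integer $h$ with the following property: some sequence of star subdivisions of $\Delta$ leads to a complex which is nonsingular for $N$, and in which no cone has more than $h$ ramified rays.

For a positive integer $c=\prod p^{a_p}$, set $\ell_0(c)=\sum a_p(p-1)$. Then $\ell_0(c)\le c-1$. This section is devoted to the following theorem.

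\begin{Theorem}\label{Comb}
Suppose that $m\ge 2$ and $[N_\sigma:N'_\sigma]\le m$ for every cone $\sigma$ of $\Delta$. Then $h=h(\Delta,N')$ satisfies
\begin{enumerate}
\item[(a)] $h\le\max_\sigma\ell_0([N_\sigma:N'_\sigma])$;
\item[(b)] $h\le 2\log m\,\log(2\log m)$;
\item[(c)] $h\le C\log m\,(\log\log\log m)^2$ if $m\ge 16$, where $C$ is an absolute constant.
\end{enumerate}
\end{Theorem}

We define $\kappa(m)$ to be the largest value of $h(\Delta,N')$ over all such complexes, of all dimensions. If $\Delta$ consists of a cone of dimension $r$ and its faces, and $N'=2N$, then every ray of every subdivision is ramified. Hence $\kappa(2^r)\ge r$, and (\ref{kappa}) follows from the theorem.

Let $h\ge 1$. A function $\ell$ from the positive integers to $\R_{\ge 0}$ will be called an $h$-weight if $\ell(ab)=\ell(a)+\ell(b)$ for all $a,b$, and the following condition holds.
\begin{quote}
For every prime $p$ and all integers $b_1,\ldots,b_s$ prime to $p$, with $s\le h$, there are an integer $t$ prime to $p$ and positive integers $c_i\equiv tb_i \pmod p$ such that $\ell(c_i)\le\ell(p)-1$ for all $i$.
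\end{quote}
A weight is determined by its values at the primes, and $\ell(a)\le\ell(b)$ whenever $a$ divides $b$.

\begin{Lemma}\label{Weights}
Let $h\ge 1$.
\begin{enumerate}
\item[(a)] The function $\ell_0$ is an $h$-weight.
\item[(b)] There is an $h$-weight with $\ell(c)\le(1+\log h)\log c$ for all $c$.
\item[(c)] Let $S\ge 2$ be such that the product $P$ of the primes $\le S$ is greater than $h$. There is an $h$-weight with
$$
\ell(c)\le\big((\log S)^2+\lceil\log S\rceil+1\big)\log c\quad\text{for all }c.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), take $t=1$ and $0<c_i<p$. Then $\ell_0(c_i)\le p-2=\ell_0(p)-1$.

In (b) and (c) we will have $\ell(2)=1$, so that $c_i=1$ works for $p=2$. Let $p$ be odd. Call a nonzero residue class modulo $p$ good if it contains a positive integer $c$ with $\ell(c)\le\ell(p)-1$, and bad otherwise. It suffices to show that there are fewer than $(p-1)/h$ bad classes. Indeed, each $b_i$ then excludes fewer than $(p-1)/h$ of the $p-1$ choices of $t$.

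We use the following congruence, as in \cite{BT}. If $0<u<p$ and $2^a$ is the exact power of 2 dividing $u$, then
\begin{equation}\label{halve}
-u\equiv 2^{a+1}c'\pmod p,\qquad\text{where}\quad 0<c'=\frac{p-u/2^a}{2}<\frac p2.
\end{equation}

Proof of (b). Let $\gamma=\lfloor\log h\rfloor+1$. Set $\ell(2)=1$ and $\ell(p)=\gamma\log p$ for odd $p$. Then $\ell(c)\le\gamma\log c$ for all $c$, so
\begin{equation}\label{half}
\ell(c')\le\ell(p)-\gamma\qquad\text{if }0<c'<p/2.
\end{equation}
The classes of these $c'$ are therefore good. The remaining classes are those of $-u$ with $0<u\le(p-1)/2$. By (\ref{halve}) and (\ref{half}), such a class is good if $a+2\le\gamma$, that is, if $2^{\gamma-1}$ does not divide $u$. Thus there are at most $(p-1)/2^\gamma<(p-1)/h$ bad classes.

Proof of (c). Let $e=\lceil\log S\rceil$ and $\gamma=(\log S)^2+e+1$. Set
$$
\ell(p)=(\log p)^2\ \text{ if }p\le S,\qquad \ell(p)=\gamma\log p\ \text{ if }p>S.
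$$
Then $\ell(c)\le\gamma\log c$ for all $c$, and $\ell(c)\le(\log c)^2$ for $c\le S$.

Suppose that $p\le S$. We show that every class is good. For $p=3$, the representatives 1 and 2 work, since $(\log 3)^2>2$. For $p\ge5$ put $x=\log p>2$. A class is represented either by some $c'$ with $0<c'<p/2$, or by $-u$ with $0<u<p/2$. In the second case $a+1<x$ in (\ref{halve}). Either way the class contains a positive integer $c$ with
$$
\ell(c)\le x+(x-1)^2\le x^2-1.
$$

Now suppose that $p>S$, so that (\ref{half}) holds. Let $0<u<p$, and assume that some prime $q\le S$ does not divide $u$. We show that the class of $-u$ is good. If $2^e$ does not divide $u$, this follows from (\ref{halve}) and (\ref{half}), since $a+1\le e\le\gamma-1$.

If $2^e$ divides $u$, then $q$ is odd. Choose $r$ with $0<r<q$ such that $q$ divides $u+rp$, and set $u_1=(u+rp)/q$. Then $0<u_1<p$. As $0<r<2^e$, the number $u_1$ is not divisible by $2^e$. Applying (\ref{halve}) to $u_1$, we get
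$$
-u\equiv-qu_1\equiv q\,2^{a+1}c'\pmod p,\qquad a+1\le e,\quad 0<c'<p/2,
$$
and
$$
\ell(q\,2^{a+1}c')\le(\log S)^2+e+\ell(p)-\gamma=\ell(p)-1.
$$
So $-u$ can be bad only if $P$ divides $u$. There are at most $(p-1)/P<(p-1)/h$ such classes.
\end{proof}

A marking of a simplicial complex with an integral structure $N$ is the choice of a nonzero lattice vector, not necessarily primitive, on each ray. The multiplicity $\mult(\sigma)$ of a cone is the index in $N_\sigma$ of the lattice generated by its marks.

\begin{Lemma}\label{Depth}
Let $\Sigma$ be a marked simplicial complex whose cones have dimension at most $h$, and let $\ell$ be an $h$-weight. Some sequence of star subdivisions of $\Sigma$ leads to a nonsingular complex $\Sigma_1$ with the following property. If a maximal cone $\rho$ of $\Sigma_1$ lies in the maximal cone $\sigma$ of $\Sigma$, then at most $\ell(\mult(\sigma))$ of the primitive generators of $\rho$ are not marks of $\Sigma$.
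\end{Lemma}

\begin{proof}
We change the complex and its marking in steps. Suppose that a prime $p$ divides the multiplicity of a cone of the current complex. An element of order $p$ in the quotient of its lattice by the lattice of its marks is represented by a vector
$$
\frac1p(b_1v_1+\cdots+b_sv_s),\qquad 0<b_i<p,
$$
where $v_1,\ldots,v_s$ are the marks of a face $\tau$, and $1\le s\le h$. Choose $t$ and $c_1,\ldots,c_s$ as in the definition of an $h$-weight. Then
$$
w=\frac1p(c_1v_1+\cdots+c_sv_s)
$$
is a lattice vector in the relative interior of $\tau$. Perform the star subdivision at $w$, and take $w$ as the mark of its ray. When $s=1$ this changes only the marking.

Every maximal cone $\rho$ containing $\tau$ is replaced by cones $\rho_1,\ldots,\rho_s$, where $\rho_i$ has the mark $w$ in place of $v_i$. Comparing determinants gives $p\mult(\rho_i)=c_i\mult(\rho)$, and so
\begin{equation}\label{drop}
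0\le\ell(\mult(\rho_i))\le\ell(\mult(\rho))-1.
\end{equation}
The other maximal cones and their marks are unchanged.

By (\ref{drop}), the sum of $(h+1)^{\ell(\mult(\rho))}$ over all maximal cones drops by at least 1 at each step. So the process stops, and then all multiplicities are 1. At that point the complex is nonsingular and the marks are primitive.

Again by (\ref{drop}), a final maximal cone in $\sigma$ was obtained from $\sigma$ by a chain of at most $\ell(\mult(\sigma))$ replacements. Each replacement exchanged one mark.
\end{proof}

\begin{Lemma}\label{Pass}
Suppose that $\Delta$ is nonsingular for $N$, and that no cone of $\Delta$ has more than $h$ ramified rays. Let $\ell$ be an $h$-weight. Then
$$
h(\Delta,N')\le\max_{\sigma\in\Delta}\ell([N_\sigma:N'_\sigma]).
$$
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the subcomplex of $\Delta$ formed by the cones all of whose rays are ramified. Its cones have dimension at most $h$. By Lemma \ref{Depth}, applied with the integral structure $N'$ and any marking, star subdivisions turn $\Sigma$ into a complex $\Sigma_1$ which is nonsingular for $N'$.

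Mark each ray of $\Sigma_1$ by its primitive vector in $N'$, and now compute multiplicities with respect to $N$. A maximal cone of $\Sigma_1$ which lies in the maximal cone $\sigma$ of $\Sigma$ has multiplicity $[N_\sigma:N'_\sigma]$. A second application of Lemma \ref{Depth} gives a subdivision $\Sigma_2$ which is nonsingular for $N$. The marks of $\Sigma_1$ belong to $N'$, so a cone of $\Sigma_2$ in $\sigma$ has at most $\ell([N_\sigma:N'_\sigma])$ ramified rays.

Perform the same sequence of star subdivisions on $\Delta$. Each cone $\delta$ of $\Delta$ is a sum $\delta'+\delta''$, where $\delta'\in\Sigma$ is spanned by its ramified rays and $\delta''$ by its other rays. Since $\delta$ is nonsingular, $N_\delta=N_{\delta'}\oplus N_{\delta''}$. The resulting subdivision of $\delta$ consists of the cones $\rho+\delta''$ and their faces, where $\rho\in\Sigma_2$ lies in $\delta'$. These cones are nonsingular for $N$, and their ramified rays are those of $\rho$.
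\end{proof}

\begin{proof}[Proof of Theorem \ref{Comb}]
We may assume that $h\ge1$. Choose a subdivision $\Delta_1$ of $\Delta$ which attains $h=h(\Delta,N')$. By minimality, $h(\Delta_1,N')=h$. If a cone $\rho$ of $\Delta_1$ lies in $\sigma\in\Delta$, then $N_\rho/N'_\rho$ is a subgroup of $N_\sigma/N'_\sigma$. Lemma \ref{Pass}, applied to $\Delta_1$, therefore shows that
\begin{equation}\label{self}
h\le\max_{\sigma\in\Delta}\ell([N_\sigma:N'_\sigma])\qquad\text{for every $h$-weight }\ell.
\end{equation}
Taking $\ell=\ell_0$ proves (a), and also (b) for $m=2,3$.

Let $m\ge4$, and put $L=\log m$, $u=\log(2L)\ge2$ and $h_0=2Lu$. By (\ref{self}) and Lemma \ref{Weights} (b), $h/(1+\log h)\le L$. On the other hand
$$
1+\log h_0=1+u+\log u\le 2u,
$$
so $h_0/(1+\log h_0)\ge L$. The function $x/(1+\log x)$ is strictly increasing for $x\ge2$. Hence $h\le h_0$, which is (b).

By Chebyshev's lower bound for the product of the primes up to $S$, we can take $S=O(\log 2h)$ in Lemma \ref{Weights} (c). By (b), we then have $S=O(\log\log m)$. Now (\ref{self}) gives (c).
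\end{proof}

\section{Generically finite morphisms}

\begin{Theorem}\label{Main}
Let $f:Y\rightarrow X$ be a dominant, generically finite morphism of degree $d\ge2$ between complete $k$-varieties. Let $G$ be the Galois group of the Galois closure of $k(Y)$ over $k(X)$, let $m$ be the largest order of an abelian subgroup of $G$, and put
$$
h=\min\{\kappa(m),d-1\}.
$$
Then there is a square (\ref{square}), with $X_1$ and $Y_1$ nonsingular and projective and with birational vertical morphisms, which has the following properties.
\begin{enumerate}
\item[(a)] The branch divisor $B$ of $k(Y)$ on $X_1$ has simple normal crossings, and no point lies on more than $h$ of its components.
\item[(b)] The normalization $\overline Y$ of $X_1$ in $k(Y)$ dominates $Y$. It is \'etale locally the product of a nonsingular variety with a toric variety of dimension at most $h$.
\item[(c)] Every fiber of $f_1$ has dimension at most $h-1$.
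\end{enumerate}
\end{Theorem}

\begin{proof}
By the flattening theorem \cite[5.2.2]{RG}, there is a blowup of $X$ over which the strict transform of $Y$ is flat, and hence finite. By Chow's lemma and resolution of singularities \cite{H}, this blowup is dominated by a nonsingular projective model $X_0$ on which the branch divisor is contained in a simple normal crossings divisor $D$. The normalization in $k(Y)$ of any model dominating $X_0$ maps to the strict transform, and so to $Y$.

Let $\Delta$ be the complex of $(X_0,D)$, with its integral structure $N$. Let $Z$ be the normalization of $X_0$ in the Galois closure. By Abhyankar's Lemma, each cone of the complex of $Z$ over a cone $\sigma\in\Delta$ determines a sublattice of $N_\sigma$. The group $G$ permutes the cones over $\sigma$ transitively, so they all determine the same sublattice $N'_\sigma$. These sublattices form an integral structure $N'$ on $\Delta$.

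The group $N_\sigma/N'_\sigma$ is isomorphic to the stabilizer of a point of $Z$, which is an abelian subgroup $A$ of $G$. In particular $|A|\le m$. The group $A$ acts faithfully on the $d$ embeddings of $k(Y)$ in the Galois closure over $k(X)$. Let $d_1,\ldots,d_s$ be the sizes of its orbits. A transitive abelian permutation group is regular, so $|A|$ divides $d_1\cdots d_s$. Thus
$$
\ell_0(|A|)\le\sum\ell_0(d_i)\le\sum(d_i-1)\le d-1.
$$
By Theorem \ref{Comb} (a) and the definition of $\kappa$, we have $h(\Delta,N')\le h$.

Let $\Delta_1$ be a subdivision which attains $h(\Delta,N')$, and let $X_1\rightarrow X_0$ be the corresponding morphism. Then $X_1$ is nonsingular and projective, and its boundary is a simple normal crossings divisor which contains $B$.

Consider the boundary component of a ray with primitive vector $w\in N_\sigma$. In the local toric description (\ref{local}), the Galois closure is given by the inclusion $N'_\sigma\subset N_\sigma$. Its ramification index along this component is therefore the order of $w$ in $N_\sigma/N'_\sigma$. So the components of $B$ correspond exactly to the ramified rays of $\Delta_1$. This proves (a).

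We now discard the unramified boundary components, and apply Abhyankar's Lemma to the pair $(X_1,B)$. By (a), the local forms (\ref{local}) of $\overline Y$ have $r\le h$, which proves (b).

The toroidal embedding $\overline Y$, with the preimage of $B$ as boundary, has a simplicial complex of dimension at most $h$. Make this complex nonsingular by star subdivisions, using Lemma \ref{Depth}, and let $Y_1\rightarrow\overline Y$ be the corresponding projective resolution. Locally it is the product of a nonsingular variety with a birational morphism of toric varieties of dimension at most $h$. Its fibers therefore have dimension at most $h-1$. Since $\overline Y\rightarrow X_1$ is finite, (c) follows.
\end{proof}

\section{Galois extensions}

When $k(Y)$ is Galois over $k(X)$ we have $m\le d$, and the construction can be made equivariant.

\begin{Theorem}\label{Galois}
In the situation of Theorem \ref{Main}, suppose that $k(Y)$ is Galois over $k(X)$. Then the square can be chosen so that, in addition, $G$ acts on $Y_1$ over $X_1$, and for every subgroup $H$ of $G$, every component of the fixed locus $Y_1^H$ has codimension at most $\kappa(m)$.

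In particular, the dimensions of the fibers of $f_1$ and the codimensions of the fixed loci are
$$
O\big(\log d\,(\log\log\log d)^2\big),
$$
with a constant which does not depend on the dimension of $X$.
\end{Theorem}

\begin{proof}
Construct $X_1$, $B$ and $\overline Y$ as in the proof of Theorem \ref{Main}. The group $G$ acts on $\overline Y$. As in that proof, the lattices of $\overline Y$ define a second integral structure on the complex of $(X_1,B)$. Make this complex nonsingular for the second structure by star subdivisions, and pull the subdivision back to the complex of $\overline Y$. Each star subdivision pulls back to star subdivisions at the vectors of one $G$-orbit, no two of which lie in a common cone. We obtain a projective resolution $Y_1\rightarrow\overline Y$ on which $G$ acts, and which satisfies (c) of Theorem \ref{Main}.

Let $y\in Y_1^H$ be a closed point, and let $x_1,\ldots,x_n$ be regular parameters at $f_1(y)$ such that $B$ has the equation $x_1\cdots x_r=0$. Then $r\le\kappa(m)$. The resolution changes only the first factor of (\ref{local}), so $x_{r+1},\ldots,x_n$ have linearly independent differentials at $y$. These functions are invariant under $G$. Hence the $H$-invariant part of the tangent space at $y$ has dimension at least $n-r$. In characteristic zero $Y_1^H$ is nonsingular, and this invariant part is its tangent space.
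\end{proof}

\begin{Corollary}\label{Actions}
Let a nontrivial finite group $G$ act faithfully on a projective $k$-variety $Y$, and let $m$ be the largest order of an abelian subgroup of $G$. There is an equivariant birational morphism $Y_1\rightarrow Y$, with $Y_1$ nonsingular and projective, such that every component of the fixed locus of every subgroup of $G$ has codimension at most $\kappa(m)$ in $Y_1$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{Galois} to $Y\rightarrow Y/G$.
\end{proof}

\section{Lower bounds}\label{SecEx}

Our first example shows that a logarithm is needed in Corollary \ref{Actions} even when $G$ is cyclic. The invariant which it uses comes from the symbols of Kontsevich, Pestun and Tschinkel and their comultiplication \cite{KPT}. We verify directly what we need.

\begin{Example}\label{ExCyclic}
For each $r\ge1$, the cyclic group $G$ of order $3^r$ acts faithfully on a nonsingular projective variety $Y$ of dimension $r$ in such a way that every nonsingular projective $G$-variety which is equivariantly birational to $Y$ has an isolated fixed point.
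\end{Example}

\begin{proof}
Identify $G$ with the group of $3^r$-th roots of unity, and its characters with $\Z/3^r$. Define a symmetric function $\phi$ of $r$ characters as follows. If the characters are, in some order, $3^ju_j$ for $0\le j<r$, with $u_j\equiv\epsilon_j\pmod 3$ and $\epsilon_j=\pm1$, set $\phi=\prod\epsilon_j$. Otherwise set $\phi=0$. We claim that
\begin{equation}\label{relation}
\phi(b,b',\ldots)=\phi(b,b'-b,\ldots)+\phi(b-b',b',\ldots).
\end{equation}

Suppose that $b$ has smaller 3-adic order than $b'$, where 0 has infinite order. Then the first term on the right vanishes, and the second equals the left side. The opposite case is symmetric. If the orders are equal, the left side vanishes. The terms on the right then both vanish, unless $b-b'$ is nonzero and of larger order than $b$. In that case they are opposite. This proves (\ref{relation}).

For $c\le r$, a tuple ${\mathbf b}=(b_1,\ldots,b_r)$ and $i\le c$, let ${\mathbf b}^{(i)}$ be obtained by subtracting $b_i$ from each $b_j$ with $j\le c$ and $j\ne i$. Then
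\begin{equation}\label{relation2}
\phi({\mathbf b})=\sum_{i=1}^c\phi({\mathbf b}^{(i)}).
\end{equation}
To see this by induction on $c$, use the formula for $c-1$, and apply (\ref{relation}) to the entries $b_i,b_c$ of its $i$-th term. This gives the terms of (\ref{relation2}) with $i<c$, together with $c-1$ others. By the formula for $c-1$, the others add up to $\phi({\mathbf b}^{(c)})$.

For a nonsingular projective $G$-variety of dimension $r$, let $I$ be the sum, over the isolated fixed points, of $\phi$ of the characters of the cotangent space. Since $\phi$ vanishes on tuples which contain 0, formula (\ref{relation2}) shows that $I$ is unchanged by the blowup of an invariant nonsingular center of codimension $c$. By equivariant weak factorization \cite{AKMW}, any two equivariantly birational nonsingular projective $G$-varieties are connected by such blowups and their inverses. So $I$ is an equivariant birational invariant.

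For $0\le j<r$, let $C_j$ be the projective Fermat curve $x^e+y^e=1$ with $e=3^{r-j}$, and let $\zeta\in G$ multiply $y$ by $\zeta^{3^j}$. There are $e$ fixed points, all with cotangent character $3^j$. For $Y=\prod C_j$ every fixed point has $\phi=1$, so $I\ne0$.
\end{proof}

To bound fibers from below, we locate singular points of the normalization by means of a valuation. Let $M$ be a lattice of rank $n$ with dual $N$, and let $K$ be the quotient field of $k[M]$. An embedding of $M$ in an ordered group defines a monomial valuation $\nu$ of $K$, with value group $M$ and residue field $k$.

\begin{Lemma}\label{Center}
Let $K^*$ be a finite extension of $K$, and suppose that the value group of an extension of $\nu$ to its Galois closure contains $\frac12M$. Let $X_1$ be a nonsingular complete model of $K$ on which the branch divisor of $K^*$ has simple normal crossings, and let $x\in X_1$ be the center of $\nu$.
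\begin{enumerate}
\item[(a)] The point $x$ lies on $n$ branch components. The values of their local equations $x_1,\ldots,x_n$ form a basis of $M$, and generate the semigroup of values of ${\mathcal O}_{X_1,x}$.
\item[(b)] Let $\nu^*$ extend $\nu$ to $K^*$. At the center of $\nu^*$, the normalization of $X_1$ in $K^*$ has the form (\ref{local}) with $r=n$, where $M'$ is the value group of $\nu^*$, written in this basis.
\end{enumerate}
\end{Lemma}

\begin{proof}
The point $x$ is closed, since the residue field of $\nu$ is $k$. Let $x_1,\ldots,x_s$ be equations of the branch components through $x$. The valuation ring of the henselization $K^h$ of $(K,\nu)$ contains ${\mathcal O}_{X_1,x}^h$. By Abhyankar's Lemma, the Galois closure embeds in $K^h(x_1^{1/e},\ldots,x_s^{1/e})$ for some $e$.

Every element of $K^h$ of value zero is an $e$-th power. By Kummer theory, the value group of this extension is therefore $M+\frac1e\Lambda$, where $\Lambda=\sum\Z\nu(x_i)$. Its quotient by $M$ contains $(\Z/2)^n$, and is generated by $\operatorname{rank}\Lambda$ elements. So $s=n$ and the $\nu(x_i)$ are linearly independent.

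Any nonzero $g\in{\mathcal O}_{X_1,x}$ is a finite sum of distinct monomials in $x_1,\ldots,x_n$ multiplied by units. Indeed, by faithful flatness of the completion, $g$ lies in the ideal generated by the minimal monomials of its power series expansion, and the coefficients of these monomials must be units. Distinct monomials have distinct values, so $\nu(g)$ is the value of one of them. This proves (a).

Let $M'$ be the lattice given by Abhyankar's Lemma at the center of $\nu^*$. The henselization of $(K^*,\nu^*)$ is generated over $K^h$ by the monomials with exponents in $M'$. Its value group is therefore $M'$, which proves (b).
\end{proof}

The next example is built from $r$ copies of a valuation of the kind which Abhyankar used in \cite{Ab1}; see also \cite[Section 3]{C2}.

\begin{Example}\label{ExGalois}
Let $k=\C$ and $r\ge1$. There is a generically finite morphism of nonsingular projective varieties of dimension $2r$, inducing an abelian extension of degree $20^r$, with the following property. In every square (\ref{square}) whose branch divisor has simple normal crossings, $f_1$ has a fiber of dimension at least $r$.
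\end{Example}

\begin{proof}
Let $n=2r$ and $N=\Z^2\oplus\cdots\oplus\Z^2$, with $r$ summands, and let $P_1,\ldots,P_r$ be the corresponding planes in $N\otimes\R$. Let $\theta_j:N\rightarrow\F_5$ send a vector with $j$-th component $(a,b)$ to $2a+b$. Put
$$
N''=\bigcap\ker\theta_j,\qquad N'=2N''.
$$
Let $M'$ be the dual of $N'$, and $K^*$ the quotient field of $k[M']$. Then $K^*$ is abelian of degree $20^r$ over $K$, and $M'\supset\frac12M$. Let $X={\mathbf P}^n$, with the positive orthant as one of its toric charts, and let $Y$ be a projective resolution of its normalization in $K^*$.

Let $\xi_j\in P_j$ be the vector $(1,\frac{1+\sqrt5}2)$. The map $(\xi_1,\ldots,\xi_r)$ embeds $M$ in $\R^r$, ordered lexicographically. Let $\nu$ be the resulting valuation.

Given a square as in the statement, let $w_1,\ldots,w_n$ be the basis of $N$ dual to the basis $\nu(x_1),\ldots,\nu(x_n)$ of Lemma \ref{Center}. Since $X_1$ dominates $X$, these vectors span a cone $\rho$ in the positive orthant. Since the $\nu(x_i)$ are positive, $\rho$ contains $\xi_1$. The face $\rho\cap P_1$ contains the irrational ray of $\xi_1$, so it is spanned by two of the $w_i$. We project along $P_1$ and repeat the argument. After renumbering, $w_{2j-1}$ and $w_{2j}$ lie in $P_1+\cdots+P_j$, and their components in $P_j$ are a basis of $\Z^2$ which spans a subcone of the quadrant containing $\xi_j$.

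By the Euclidean algorithm, such a basis consists of two consecutive terms of the Fibonacci sequence of vectors
$$
(1,0),\ (0,1),\ (1,1),\ (1,2),\ (2,3),\ \ldots.
$$
On this sequence $2a+b$ takes the values $2,1,3,4$ modulo 5, periodically. Thus
\begin{equation}\label{triangular}
\theta_j(w_{2j-1})\ne0,\qquad\theta_j(w_{2j})\ne0,\qquad\theta_j(w_i)=0\ \text{ for }i\le 2j-2.
\end{equation}

By Lemma \ref{Center}, the normalization $\overline Y$ of $X_1$ in $K^*$ has a point $y$ with the toric singularity of $(\rho,N')$, which is isomorphic to that of $(\rho,N'')$. This is $\C^n/H$, where
$$
H=N''/5N=\Big\{(a_i)\in\F_5^n\ \Big|\ \sum_i a_i\theta_j(w_i)=0\text{ for all }j\Big\}
$$
has dimension $r$ and acts diagonally by fifth roots of unity.

Group the coordinates in pairs $(a_{2j-1},a_{2j})$. By (\ref{triangular}), the last nonzero pair of a nonzero element of $H\otimes\overline{\F}_5$ has both entries nonzero. This has two consequences. First, $H$ acts freely on $(\C^2\setminus0)^r$. Second, if $t_1,\ldots,t_n$ are the coordinate functions on $H$, the quadrics $q_j=t_{2j-1}t_{2j}$ form a regular sequence in the ring $R$ of polynomials on $H$.

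Let $V$ be the neighborhood of $y$ which is the image of a small polydisc, and let $W\subset V$ be the image of the part of the polydisc in $(\C^2\setminus0)^r$. Then $W$ is a manifold, homotopy equivalent to $(S^3)^r/H$. The ring $H^*(BH,\F_5)$ is a free module over $R$, where $t_i$ acts as the first Chern class of the $i$-th coordinate character. Up to homotopy, $W$ is an iterated $S^3$-bundle over $BH$ with Euler classes $q_1,\ldots,q_r$. The Gysin sequences give
$$
H^*(W,\F_5)=H^*(BH,\F_5)/(q_1,\ldots,q_r).
$$
The Hilbert series of $R/(q_1,\ldots,q_r)$ is $(1+T)^r$. So some monomial $\alpha$ of degree $r$ in the $t_i$ is nonzero in $H^{2r}(W,\F_5)$, and it stays nonzero when the polydisc is shrunk.

Let $g:Y_1\rightarrow\overline Y$ be the induced proper birational morphism. The map $g^{-1}(W)\rightarrow W$ is a proper map of degree one between complex manifolds, so $g^*\alpha\ne0$. Up to sign, $t_i$ is the class of $D_i\cap W$, where $D_i\subset V$ is the image of a coordinate hyperplane. The pullback of this divisor extends by closure to a divisor on the manifold $g^{-1}(V)$. Hence $g^*\alpha$ extends to a class in $H^{2r}(g^{-1}(V),\F_5)$.

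If $g^{-1}(y)$ had dimension less than $r$, this class would vanish on $g^{-1}(y)$. By proper base change it would then vanish over a smaller polydisc, a contradiction.
\end{proof}

The last example shows that the bound $d-2$ on the fibers in Theorem \ref{Main} has the right order. Like the counterexample in \cite{C2}, it uses several sheets with different ramification over a single valuation.

\begin{Example}\label{ExLinear}
For each $n\ge1$ there is a generically finite morphism of degree $12n$ between nonsingular projective varieties of dimension $n$ with the following property. In every square (\ref{square}) whose branch divisor has simple normal crossings, $f_1$ has a fiber of dimension at least $\lfloor n/8\rfloor$.
\end{Example}

\begin{proof}
Let $M=\Z^n$ and $K=k(u_1,\ldots,u_n)$. Let $\nu$ be a monomial valuation for which the $\nu(u_i)$ are positive real numbers, linearly independent over $\Q$.

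There are $\mu_1,\ldots,\mu_{6n}\in\{0,1\}^n$ such that every $w\in N\setminus 2N$ pairs to an odd number with at least a quarter of the $\mu_j$. Indeed, choose the $\mu_j$ independently and uniformly at random. By Hoeffding's inequality, a given nonzero class in $N/2N$ fails with probability at most $\exp(-3n/4)$, and $2^n\exp(-3n/4)<1$. In particular the $\mu_j$ span $M/2M$.

Choose $c_j\in k$ so that
$$
F_0(T)=\prod_{j=1}^{6n}\big((T-c_j)^2-u^{\mu_j}\big)
$$
has distinct roots. By weak approximation there is a monic $F\in K[T]$ of degree $12n$ which is as close to $F_0$ as we wish for $\nu$, and is an Eisenstein polynomial for the $(u_1-1)$-adic valuation. Then $K^*=K[T]/(F)$ is a field.

By Krasner's lemma, if $F$ is close enough to $F_0$, then for each $j$ there is an extension of $\nu$ to $K^*$ with value group $M+\frac12\Z\mu_j$. The extensions of $\nu$ to the Galois closure have a common value group, which therefore contains $\frac12M$. Let $X={\mathbf P}^n$, and let $Y$ be a projective resolution of its normalization in $K^*$.

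Given a square as in the statement, let $w_1,\ldots,w_n$ be dual to the basis of Lemma \ref{Center}. Counting odd pairings shows that some $\mu_j$ is odd on $s\ge n/4$ of the $w_i$. By Lemma \ref{Center} (b), the normalization $\overline Y$ of $X_1$ in $K^*$ has a point where, after renumbering, it is \'etale locally the hypersurface
$$
z^2=x_1\cdots x_s.
$$
This singularity is toric and Gorenstein, hence canonical.

Put $a=\lfloor s/2\rfloor$, which we may assume to be positive. Let $E$ be the toric divisor on which $x_1,\ldots,x_{2a}$ have order 1 and the other $x_i$ have order 0, so that $z$ has order $a$. Its center on $\overline Y$ has codimension $2a$. The canonical sheaf is generated by $dx_1\wedge\cdots\wedge dx_n/z$, so the log discrepancy of $E$ is $2a-a=a$.

Since the singularity is canonical, the relative canonical divisor of $Y_1$ over it is effective. The log discrepancy of $E$ over $Y_1$ is therefore at most $a$. On a nonsingular variety, the log discrepancy of a divisor is at least the codimension of its center. So the center of $E$ on $Y_1$ has codimension at most $a$, and it maps onto a subvariety of codimension $2a$. Hence $f_1$ has fibers of dimension at least $a\ge\lfloor n/8\rfloor$.
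\end{proof}

\begin{thebibliography}{AKMW}

\bibitem[Ab1]{Ab1} S. Abhyankar, {\it Simultaneous resolution for algebraic surfaces}, Amer. J. Math. 78 (1956), 761--790.

\bibitem[Ab2]{Ab2} S. Abhyankar, {\it Resolution of singularities and modular Galois theory}, Bull. Amer. Math. Soc. 38 (2001), 131--169.

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, {\it Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[BR]{BR} D. Bergh and D. Rydh, {\it Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[BT]{BT} W. Bruns and M. von Thaden, {\it Unimodular triangulations of simplicial cones by short vectors}, J. Combin. Theory Ser. A 150 (2017), 137--151.

\bibitem[C1]{C1} S. D. Cutkosky, {\it Simultaneous resolution of singularities}, Proc. Amer. Math. Soc. 128 (2000), 1905--1910.

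\bibitem[C2]{C2} S. D. Cutkosky, {\it Generically finite morphisms}, arXiv:math/0109003.

\bibitem[H]{H} H. Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964), 109--326.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, {\it Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KPT]{KPT} M. Kontsevich, V. Pestun and Yu. Tschinkel, {\it Equivariant birational geometry and modular symbols}, J. Eur. Math. Soc. 25 (2023), 153--202.

\bibitem[KT]{KT} A. Kresch and Yu. Tschinkel, {\it Equivariant Burnside groups: structure and operations}, arXiv:2105.02929.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[RY]{RY} Z. Reichstein and B. Youssin, {\it Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, Canad. J. Math. 52 (2000), 1018--1056.

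\bibitem[SGA]{SGA} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[TYZ]{TYZ} Yu. Tschinkel, K. Yang and Z. Zhang, {\it Combinatorial Burnside groups}, Res. Number Theory 8 (2022).

\end{thebibliography}

\end{document}
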